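# Fused K-Operators at Roots of Unity and the Center of Twisted $q$-Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reflection algebra $\mathcal Y_N$, $N\ge 2$, known as the orthogonal twisted $q$-Yangian, when $q$ is a root of unity of odd order $\ell$. For $N=2$ it is the alternating central extension of the $q$-Onsager algebra. The fusion of $\ell$ copies of its K-operator acts on an $N$-dimensional subquotient of the auxiliary space, and the resulting *Frobenius K-matrix* has central entries. We prove that these entries and the quantum determinant generate the center, and we find all relations among them. A Frobenius K-matrix comes from a finite-dimensional module if and only if, up to a scalar, it is rational and invariant under transposition combined with inversion of the spectral parameter. This is the analogue, for these coideal subalgebras, of the Beck–Kac theorem on quantum loop algebras. Finally, every finite-dimensional irreducible module factors, after a twist, through a truncation $\mathcal Y_N^{[n]}$. The generic irreducible modules of this truncation have dimension $\ell^{nN(N-1)/2}$ and are tensor products of $n$ evaluation modules.

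## 1 Introduction

### 1.1 Background

Integrable boundary conditions for quantum spin chains are encoded by solutions of the reflection equation [24]. A solution whose entries lie in a noncommutative algebra is called a K-operator, and the equation can then serve as a presentation of that algebra. We consider its transposed form
$$R(u,v)S_1(u)Q(uv)S_2(v)=S_2(v)Q(uv)S_1(u)R(u,v),\tag{1.1}$$
where $R$ is the trigonometric R-matrix of $\mathfrak{gl}_N$ and $Q$ is its partial transpose. The algebra $\mathcal Y_N$ presented by (1.1) was introduced by Molev, Ragoucy and Sorba [23]. It is a coideal subalgebra of the quantum loop algebra of $\mathfrak{gl}_N$.

For $N=2$, crossing symmetry and a change of gauge turn (1.1) into the reflection equation that defines $\mathcal A_q$, the alternating central extension of the $q$-Onsager algebra [4, 28]. For generic $q$, fixing the quantum determinant in $\mathcal Y_N$ gives the $q$-Onsager algebra if $N=2$, and its generalization of type $A_{N-1}^{(1)}$ otherwise [17, 21]. When $q$ is not a root of unity, the finite-dimensional irreducible modules of the $q$-Onsager algebra were classified by Ito and Terwilliger [15].

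### 1.2 Roots of unity and coideal subalgebras

At a root of unity a quantum algebra acquires a large center, and its representations are organized by central characters. This has been worked out in three settings.

1. **Quantum groups of finite type.** De Concini, Kac and Procesi determined the center and the generic irreducible modules [8, 9].
2. **Quantum loop algebras.** Tarasov constructed central elements by averaging monodromy matrices and described cyclic representations [26, 27]. Beck and Kac determined the center and proved that the central characters of finite-dimensional modules are exactly the rational loops [5].
3. **Coideal subalgebras of finite type.** After work on $U'_q(\mathfrak{so}_N)$ [14] and on the Askey–Wilson algebra [13], Song and Zhang extended the theory in (1) to quantum symmetric pairs of finite type [25].

For affine coideal subalgebras, families of modules at roots of unity are known, such as the cyclic tridiagonal pairs of [3]. To our knowledge, however, neither the center nor the set of central characters of finite-dimensional modules has been determined, even for the $q$-Onsager algebra. The methods of (3) do not apply directly, because the algebra is no longer finite over its center.

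### 1.3 Goal and main results

Our goal is to solve both problems for $\mathcal Y_N$, for all $N\ge2$ and all roots of unity of odd order $\ell\ge3$.

The starting idea comes from Lemarthe, Baseilhac and Gainutdinov [19], who build on the fusion of R- and K-matrices [18, 22]. They fuse the K-operator of $\mathcal A_q$ itself, on a subrepresentation that is not a direct summand of the auxiliary space, and so obtain K-operators of higher spin. They assume that $q$ is not a root of unity. We observe that, at a root of unity, the fused space for $\ell$ factors has a further quotient of dimension $N$. On this quotient the fused K-operator becomes a matrix
$$\mathsf S(x)=\sum_{r\ge0}\mathsf S^{(r)}x^{-r},\qquad x=u^\ell,$$
with central entries (Theorem 3.4). Let $d(u)$ be the quantum determinant of $S(u)$. The main results are as follows.

- The center of $\mathcal Y_N$ is generated by the coefficients of $\mathsf S(x)$ and $d(u)$, subject only to $\det\mathsf S(u^\ell)=\prod_{k=0}^{\ell-1}d(q^{2k}u)$ (Theorem 4.3).
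- A numerical value of $\mathsf S(x)$ occurs in a finite-dimensional module if and only if its image in $PGL_N$ is a rational function satisfying $\mathsf S(x^{-1})^t=\mathsf S(x)$ (Theorem 5.6).
- Up to a twist, every finite-dimensional irreducible module is a module over a truncation $\mathcal Y_N^{[n]}$ (Proposition 5.3). Its dimension is at most $\ell^{nN(N-1)/2}$, and the generic modules of each truncation are classified by their central characters (Theorem 5.8).

We do not classify the irreducible modules over non-generic central characters.

Section 2 introduces the algebras and a filtration. Section 3 constructs the Frobenius K-matrix, and Section 4 determines the center. Finite-dimensional modules are treated in Section 5, and Section 6 lists the remaining questions. Two computations are placed in Appendices A and B.

**Notations.** The ground field is $\mathbb C$, and $q$ is a primitive $\ell$-th root of unity with $\ell\ge3$ odd. We put $V=\mathbb C^N$, with basis $e_i$, matrix units $E_{ij}$ and flip $P$ on $V\otimes V$. The superscript $t$ denotes matrix transposition.

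| Symbol | Defined in | Meaning |
|---|---|---|
| $T(u)$, $\bar T(u)$ | Section 2.1 | L-operators |
| $S(u)$, $\bar S(u)$ | Section 2.2 | K-operators |
| $s[a;h]$ | Section 2.2 | generator of height $h$ in column $a$ |
| $\mathsf T(x)$, $\bar{\mathsf T}(x)$, $\mathsf S(x)$ | Section 3.2 | Frobenius L- and K-matrices |
| $d(u)$ | Section 3.3 | quantum determinant |
| $\mathcal Y_N^{[n]}$, $\mathcal X_n$ | Section 5.1 | truncation and its space of Frobenius K-matrices |

## 2 L-operators and the reflection algebra

This section fixes the presentations, following [12, 23]. It also introduces a filtration for which the generators of $\mathcal Y_N$ commute up to powers of $q$.

### 2.1 The quantum loop algebra

Let $R(u,v)=uR^--vR^+$, where
$$\begin{aligned}R^+&=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i<j}E_{ij}\otimes E_{ji},\\ R^-&=\sum_{i,j}q^{-\delta_{ij}}E_{ii}\otimes E_{jj}-(q-q^{-1})\sum_{i>j}E_{ij}\otimes E_{ji}.\end{aligned}\tag{2.1}$$
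This matrix satisfies the Yang–Baxter equation, the product $R_{21}(v,u)R(u,v)$ is a nonzero scalar, and $R^{t_1t_2}=R_{21}$. The operator $\sigma=PR^+$ satisfies the braid relation and $(\sigma-q)(\sigma+q^{-1})=0$. We have
$$\check R(u,v):=PR(u,v)=u\sigma^{-1}-v\sigma .$$

Put $Q(w)=R(1,w)^{t_1}$. It commutes with $P$. It is scalar on the span of the $e_i\otimes e_j$ with $i\ne j$, and it preserves the span of the $e_i\otimes e_i$, where $R$ is scalar. Hence $Q(w)$ commutes with $R(u,v)$.

The quantum loop algebra $\mathcal U$ is generated by the coefficients of
$$T(u)=\sum_{r\ge0}\bigl(t^{(r)}_{ij}\bigr)u^{-r},\qquad \bar T(u)=\sum_{r\ge0}\bigl(\bar t^{(r)}_{ij}\bigr)u^{r}.$$
Here $T^{(0)}$ is lower triangular with diagonal entries $k_i$, and $\bar T^{(0)}$ is upper triangular with diagonal entries $k_i^{-1}$. The relations are
$$R(u,v)L_1(u)L'_2(v)=L'_2(v)L_1(u)R(u,v),\qquad L,L'\in\{T,\bar T\}.\tag{2.2}$$
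The coproduct is $\Delta(L_{ij})=\sum_aL_{ia}\otimes L_{aj}$. Ordered monomials in the generators form a basis of $\mathcal U$ for every nonzero $q$ [12].

Write $L^\sharp(u)=L(u^{-1})^t$. Transposing (2.2) in both factors shows that (2.2) also holds for the pair $L^\sharp,L'^\sharp$. Transposing in the first factor gives
$$L^\sharp_1(u)Q(uv)L'_2(v)=L'_2(v)Q(uv)L^\sharp_1(u).\tag{2.3}$$
The evaluation homomorphism onto $U_q(\mathfrak{gl}_N)$ is
$$T(u)\mapsto T^{(0)}-u^{-1}\bar T^{(0)},\qquad \bar T(u)\mapsto\bar T^{(0)}-uT^{(0)}.\tag{2.4}$$

### 2.2 The algebra $\mathcal Y_N$ and its filtration

**Definition 2.1** ([23]). The algebra $\mathcal Y_N$ is generated by the coefficients of $S(u)=\sum_{r\ge0}\bigl(s_{ij}^{(r)}\bigr)u^{-r}$, with $S^{(0)}$ lower unitriangular, subject to (1.1).

By (2.2) and (2.3), the assignment $S(u)\mapsto T(u)\bar T^\sharp(u)$ defines a homomorphism $\mathcal Y_N\to\mathcal U$. For a scalar series $f\in1+u^{-1}\mathbb C[[u^{-1}]]$, the map $S\mapsto fS$ is an automorphism of $\mathcal Y_N$. We call it the *twist* by $f$.

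The *height* of $s^{(r)}_{ia}$ or $t^{(r)}_{ia}$ is $h=Nr+i-a$. We write $s[a;h]=s_{ia}^{(r)}$ and regard $a$ as an element of $\mathbb Z/N$, so that $i\equiv a+h$. The $s[a;h]$ with $h\ge1$ are exactly the nonconstant generators.

Give a product of generators of heights $h_1,\dots,h_p$ the bidegree
$$\Bigl(\sum h_j,\ -\sum h_j^2\Bigr),$$
and order bidegrees lexicographically. This defines a filtration of $\mathcal Y_N$ by finite-dimensional subspaces, indexed by a well-ordered set. The first component is called the *degree*. The image of an element in $\operatorname{gr}\mathcal Y_N$ is its *leading form*.

With Kronecker symbols taken modulo $N$, set
$$\omega(a,h;b,k)=\eta\,(\delta_{a+h,b+k}-\delta_{a,b})+\delta_{a+h,b}-\delta_{a,b+k},\qquad \eta=\begin{cases}1,&h\le k,\\-1,&h>k.\end{cases}\tag{2.5}$$
Let $\mathcal P$ be the quantum polynomial ring on generators $z[a;h]$, $h\ge1$, with relations
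$$z[a;h]\,z[b;k]=q^{\omega(a,h;b,k)}z[b;k]\,z[a;h].$$
We also grade $\mathcal U$ by $\deg t^{(r)}_{ij}=Nr+i-j$ and $\deg\bar t^{(r)}_{ij}=-Nr+i-j$.

**Proposition 2.2.** *The homomorphism $\mathcal Y_N\to\mathcal U$ is injective, and the grading of $\mathcal U$ induces the degree filtration of $\mathcal Y_N$. The top component of $s^{(r)}_{ia}$ is $t^{(r)}_{ia}k_a^{-1}$. Sending $z[a;h]$ to the leading form of $s[a;h]$ gives an isomorphism $\mathcal P\cong\operatorname{gr}\mathcal Y_N$.*

The embedding is known [12, 23]. We prove the whole statement in Appendix A, and from now on regard $\mathcal Y_N$ as a subalgebra of $\mathcal U$.

We need a second K-operator, $\bar S(u)=\bar T(u)T^\sharp(u)=\sum_{r\ge0}\bigl(\bar s^{(r)}_{ij}\bigr)u^r$.

**Lemma 2.3** (cf. [23]). *Equation (1.1) remains true when $S_1(u)$ is replaced by $\bar S_1(u)$. Moreover,*
$$R(u,u^{-1})\sum_{i,j}\bar s_{ij}(u)\,e_i\otimes e_j=(q^{-1}u-qu^{-1})\sum_{i,j}s_{ji}(u^{-1})\,e_i\otimes e_j.\tag{2.6}$$
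*In particular, $\bar s_{ii}(u)=s_{ii}(u^{-1})$, and $\bar s_{ij}^{(r)}$ is a linear combination of $1$ and generators of height at most $Nr+j-i$.*

*Proof.* The first claim follows from (2.2), (2.3) and $RQ=QR$. For (2.6), take $L=\bar T$, $L'=T$, $v=u^{-1}$ in (2.2) and apply both sides to $\sum_ae_a\otimes e_a$.

For $i\neq j$, the coefficient of $u^{r-1}$ in (2.6) expresses $\bar s^{(r)}_{ij}$ through $s^{(r)}_{ji}$, through coefficients with superscript $r-2$, and, if $i<j$, through $\bar s^{(r)}_{ji}$. The last claim follows by induction on $Nr+j-i$. ∎

## 3 Fused K-operators at roots of unity

We first isolate the exchange property on which fusion rests. We then apply it to two subquotients of tensor powers of $V$. One gives the Frobenius K-matrix, and the other gives the quantum determinant.

### 3.1 Fused K-operators

Let $\mathbf u=(u_1,\dots,u_p)$, and let $\tau_k\mathbf u$ be obtained by exchanging $u_k$ and $u_{k+1}$. A family $X(\mathbf u)$ of operators on $V^{\otimes p}$, with entries in some algebra, is *compatible* if
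$$\check R_k(u_k,u_{k+1})X(\mathbf u)=X(\tau_k\mathbf u)\check R_k(u_k,u_{k+1}),\qquad 1\le k<p.\tag{3.1}$$
Products and inverses of compatible families are compatible.

**Lemma 3.1.** *The following families are compatible:*
$$\mathbf L=L_1(u_1)\cdots L_p(u_p)\quad(L=T,\bar T,T^\sharp,\bar T^\sharp),$$
$$\mathbf R=R_{10}(u_1,v)\cdots R_{p0}(u_p,v),\qquad \mathbf B=\prod_{a<b}Q_{ab}(u_au_b).$$
*Here $0$ labels an extra copy of $V$, and the factors of $\mathbf B$ are in lexicographic order.*

*Proof.* For $\mathbf L$ use (2.2), and for $\mathbf R$ use the Yang–Baxter equation. Transposing the latter in one factor gives
$$R_{k,k+1}(u,v)Q_{ak}(wu)Q_{a,k+1}(wv)=Q_{a,k+1}(wv)Q_{ak}(wu)R_{k,k+1}(u,v).$$
After commuting factors that act on disjoint spaces, the factors of $\mathbf B$ involving $k$ or $k+1$ group into the pairs $Q_{ak}Q_{a,k+1}$, the pairs $Q_{kb}Q_{k+1,b}$, and the single factor $Q_{k,k+1}$. Since $Q$ commutes with $P$ and $R$, each group satisfies (3.1) for this $k$. ∎

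**Definition 3.2.** The fused K-operator is
$$\mathbf S(\mathbf u)=\prod_{a=1}^{p}\Bigl(S_a(u_a)\,Q_{a,a+1}(u_au_{a+1})\cdots Q_{ap}(u_au_p)\Bigr),$$
with the factors ordered from left to right. We define $\bar{\mathbf S}$ from $\bar S$ in the same way.

The entries of these operators have coefficients in $\mathcal Y_N$. Repeated use of (2.3) gives
$$\mathbf S=\mathbf T\,\mathbf B\,\bar{\mathbf T}^\sharp,\qquad \bar{\mathbf S}=\bar{\mathbf T}\,\mathbf B\,\mathbf T^\sharp,\tag{3.2}$$
so both are compatible.

From now on we specialize to $u_k=q^{2-2k}u$. Then $\check R_k(u_k,u_{k+1})$ is a nonzero multiple of $\sigma_k-q$. By (3.1), every compatible family preserves each of the spaces $\ker(\sigma_k-q)$.

### 3.2 The Frobenius K-matrix

Take $p=\ell$ and $\Gamma=\bigcap_k\ker(\sigma_k-q)$. A basis of $\Gamma$ consists of the vectors
$$v_{\mathbf m}=\sum_wq^{\operatorname{inv}(w)}e_{w_1}\otimes\cdots\otimes e_{w_\ell}.$$
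The sum runs over the words $w$ with content $\mathbf m=(m_1,\dots,m_N)$, and $\operatorname{inv}$ counts inversions. Let $\Gamma'$ be the span of the $v_{\mathbf m}$ that involve at least two different letters. Then $\Gamma/\Gamma'$ has basis $e_1^{\otimes\ell},\dots,e_N^{\otimes\ell}$.

For a compatible family $X$, let $X^{\rm Fr}$ be the $N\times N$ matrix with entries $\langle e_i^{\otimes\ell}|X(\mathbf u)|e_j^{\otimes\ell}\rangle$.

**Lemma 3.3.** *A compatible family preserves $\Gamma'$. Consequently, for compatible $X$ and $X'$,*
$$(XX')^{\rm Fr}=X^{\rm Fr}X'^{\rm Fr}.\tag{3.3}$$

*Proof.* Let $\Phi$ be the product of the $\check R$'s along a reduced word for the longest permutation $w_0$, starting from the reversed sequence $\mathbf u^{\rm rev}$. By (3.1), $X(\mathbf u)\Phi=\Phi X(\mathbf u^{\rm rev})$. It therefore suffices to show that the image of $\Phi$ is $\Gamma'$.

As in [16], for any $k$ the leftmost factor of $\Phi$ can be chosen to be $\check R_k(u_{k+1},u_k)$, which is a multiple of $\sigma_k+q^{-1}$. Thus $\sigma_k\Phi=q\Phi$ in the Hecke algebra, so $\Phi$ is a multiple of $\mathcal N=\sum_wq^{l(w)}\sigma_w$. The multiple is nonzero, because the coefficient of $\sigma_{w_0}$ in $\Phi$ is $\pm\prod_{a<b}(u_a-u_b)$.

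Since $\mathcal N\sigma_k=q\mathcal N$, the image of $\mathcal N$ is spanned by the images of the weakly increasing words. The word with content $\mathbf m$ is sent to
$$\prod_{i=1}^N\prod_{k=1}^{m_i}\frac{q^{2k}-1}{q^2-1}\cdot v_{\mathbf m}.$$
The coefficient vanishes exactly when some $m_i$ equals $\ell$.

Finally, $X^{\rm Fr}$ is the operator induced by $X$ on $\Gamma/\Gamma'$, which gives (3.3). ∎

Thus $\Gamma/\Gamma'$ is a space of invariants modulo norms, as in the Tate construction used by Lonergan in positive characteristic [20].

By (2.2), the coefficients of a single entry of $T$ or of $\bar T$ commute with each other. Hence the entries of $\mathbf T^{\rm Fr}$ and $\bar{\mathbf T}^{\rm Fr}$ depend only on $x=u^\ell$. They are Tarasov's averages [26, 27]:
$$\mathsf T_{ij}(x)=\prod_{k=1}^\ell t_{ij}(u_k),\qquad \bar{\mathsf T}_{ij}(x)=\prod_{k=1}^\ell\bar t_{ij}(u_k).$$
By (3.3), $\Delta(\mathsf T_{ij})=\sum_a\mathsf T_{ia}\otimes\mathsf T_{aj}$, and likewise for $\bar{\mathsf T}$. We define the *Frobenius K-matrix* by
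$$\mathsf S(x)=\mathsf T(x)\,\bar{\mathsf T}(x^{-1})^t.\tag{3.4}$$
Its constant term is lower unitriangular. We label its other coefficients $\mathsf S[a;h]$, in the same way as for $S$.

**Theorem 3.4.** *The coefficients of $\mathsf T$ and $\bar{\mathsf T}$ are central in $\mathcal U$. With $\beta(u)=\prod_{a<b}(q^{-1}-qu_au_b)$,*
$$\mathbf S^{\rm Fr}=\beta(u)\,\mathsf S(x),\qquad\bar{\mathbf S}^{\rm Fr}=\beta(u)\,\mathsf S(x^{-1})^t.\tag{3.5}$$
*In particular, the elements $\mathsf S[a;h]$ belong to $\mathcal Y_N$ and are central.*

*Proof.* For $L,L'\in\{T,\bar T\}$, relation (2.2) gives $\mathbf R\,\mathbf L\,L'_0(v)=L'_0(v)\,\mathbf L\,\mathbf R$. An off-diagonal entry of $\mathbf R^{\rm Fr}$ is a multiple of $E_{ji}^\ell=0$. The diagonal entries equal $u^\ell-v^\ell$, because
$$\prod_k(u_k-v)=\prod_k(q^{-1}u_k-qv)=u^\ell-v^\ell .$$
So $\mathbf R^{\rm Fr}$ is a nonzero scalar, and centrality follows from (3.3).

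By (3.2) and (3.3), it remains to prove $\mathbf B^{\rm Fr}=\beta\cdot1$. Apply $\mathbf B$ to the word $j\cdots j$. Each factor $Q_{ab}$ either leaves a word unchanged, up to a scalar, or replaces two equal letters in positions $a,b$ by another pair of equal letters. The number of occurrences of each letter is therefore preserved modulo $2$. As $\ell$ is odd, $\mathbf B^{\rm Fr}$ is diagonal.

Call $Q_{a,a+1}\cdots Q_{a\ell}$ the $a$-th row. The rows act in the order $a=\ell-1,\dots,1$, so position $a$ still carries $j$ when row $a$ begins. During this row, the number of letters different from $j$ rises by $2$ when position $a$ leaves $j$ and falls by $2$ when it returns. Hence no row decreases this number.

In the first row where a change occurs, position $a$ cannot return to $j$, because all positions that it meets afterwards carry $j$. So a term in which any change occurs cannot end in $j\cdots j$. The remaining term contributes $\beta(u)$. ∎

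### 3.3 The quantum determinant

Now take $p=N$. The space $\Lambda=V^{\otimes N}/\sum_k\ker(\sigma_k-q)$ is one-dimensional, and compatible families act on it. The family $\mathbf L$ acts by
$$\operatorname{qdet}L(u)=\sum_{\pi\in S_N}(-q)^{-l(\pi)}L_{\pi(1)1}(u_1)\cdots L_{\pi(N)N}(u_N).\tag{3.6}$$
These series are central in $\mathcal U$ [23]. The usual proof applies for every $q$, since it only uses that $\mathbf R$ acts on $\Lambda\otimes V$ as a nonzero scalar.

The operator $\mathbf B$ is invertible over $\mathbb C(u)$, so it acts on $\Lambda$ by a nonzero scalar. By (3.2), the central series
$$d(u)=\operatorname{qdet}T(u)\,\operatorname{qdet}\bar T^\sharp(u)=1+\sum_{k\ge1}d_ku^{-k}$$
has coefficients in $\mathcal Y_N$. It is the normalized Sklyanin determinant of [23].

**Proposition 3.5.** *We have*
$$\det\mathsf S(u^\ell)=\prod_{k=0}^{\ell-1}d(q^{2k}u).\tag{3.7}$$

*Proof.* It suffices to prove $\det\mathbf L^{\rm Fr}=\prod_k\operatorname{qdet}L(q^{2k}u)$ for $L=T$ and for $L=\bar T^\sharp$. We use induction on $N$, the case $N=1$ being clear.

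Let $L^\circ$ be the upper left corner of $L$ of size $N-1$. Apply $\mathbf L$ to $e_1\otimes\cdots\otimes e_{N-1}\otimes e_b$ and project to $\Lambda$. This gives
$$\sum_jc_j(u)L_{jb}(u_N)=\delta_{bN}\operatorname{qdet}L(u),\qquad c_N(u)=\operatorname{qdet}L^\circ(u).$$
Therefore $\bigl(L(u_N)^{-1}\bigr)_{NN}=\operatorname{qdet}L(u)^{-1}\operatorname{qdet}L^\circ(u)$.

Now take $p=\ell$. The family $\mathbf L^{-1}=L_\ell(u_\ell)^{-1}\cdots L_1(u_1)^{-1}$ is compatible, so (3.3) yields
$$\bigl((\mathbf L^{\rm Fr})^{-1}\bigr)_{NN}=\prod_{k=0}^{\ell-1}\operatorname{qdet}L(q^{2k}u)^{-1}\operatorname{qdet}L^\circ(q^{2k}u).$$
The entries of $\mathbf L^{\rm Fr}$ commute, and its upper left corner is the corresponding matrix for $L^\circ$. Cramer's rule and the induction hypothesis finish the proof. ∎

Definition 3.2 shows that the twist by $f$ acts by
$$\mathsf S(x)\mapsto\prod_{k=0}^{\ell-1}f(q^{2k}u)\cdot\mathsf S(x),\qquad d(u)\mapsto\prod_{j=0}^{N-1}f(q^{-2j}u)\cdot d(u).\tag{3.8}$$
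The first factor can be any series in $1+x^{-1}\mathbb C[[x^{-1}]]$. If $\gcd(N,\ell)=1$, then $\sum_{j=0}^{N-1}q^{2jk}\ne0$ for all $k$. Taking logarithms shows that the second factor can then be prescribed arbitrarily, and that it determines $f$.

## 4 The center of $\mathcal Y_N$

We compute the center of $\mathcal P$ and show that it is generated by leading forms of the central elements found above.

**Lemma 4.1.** *Up to nonzero scalars, the leading form of $\mathsf S[a;h]$ is $z[a;h]^\ell$, and the leading form of $d_k$ is $\prod_{a\in\mathbb Z/N}z[a;k]$.*

*Proof.* By Proposition 2.2, we may compute with top components in $\mathcal U$.

The top component of $\mathsf S^{(r)}_{ia}$ is $\mathsf T^{(r)}_{ia}k_a^{-\ell}$. It is a combination of products of $\ell$ coefficients of $t_{ia}(u)$, of total height $\ell h$. The sum of the squares of the heights is smallest exactly when all heights equal $h$. This term occurs once, with a nonzero coefficient.

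The top component of $d_k$ is $\prod_ak_a^{-1}$ times the coefficient of $u^{-k}$ in $\operatorname{qdet}T(u)$. By (3.6), it is a combination of products of $N$ generators, one from each column, of total height $Nk$. Again the term with equal heights occurs once, namely for the permutation $a\mapsto a+k$. ∎

**Lemma 4.2.** *If a monomial $\prod z[a;h]^{\nu[a;h]}$ is central in $\mathcal P$, then $\nu[b;k]\equiv\nu[b+1;k]\pmod\ell$ for all $b$ and $k$.*

*Proof.* Put
$$C(b,k)=\sum_{a,h}\nu[a;h]\,\omega(a,h;b,k).\tag{4.1}$$
Centrality means that $C(b,k)\equiv0\pmod\ell$ for $k\ge1$. Formula (2.5) also makes sense for $k=0$, and gives $C(b,0)=0$. We claim that
$$C(b,k)+C(b+1,k)-C(b,k+1)-C(b+1,k-1)=2\bigl(\nu[b;k]-\nu[b+1;k]\bigr).$$
The last two terms of (2.5) cancel in this combination. The terms containing $\eta$ cancel as well, unless $h=k$ or $h=k+1$. For $h=k+1$ they give $-2(\delta_{a+k+1,b+k+1}-\delta_{a,b})=0$. For $h=k$ they give $2(\delta_{a,b}-\delta_{a,b+1})$. This proves the claim, and the lemma follows because $\ell$ is odd. ∎

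We can now state the first main result.

**Theorem 4.3.** *The center $Z$ of $\mathcal Y_N$ is generated by the coefficients of $\mathsf S(x)$ and $d(u)$, and (3.7) is a complete set of relations. Equivalently, $Z$ is the polynomial algebra on the elements $\mathsf S[a;h]$ and the elements $d_k$ with $\ell\nmid k$.*

*Proof.* The leading form of a central element is central in $\mathcal P$, so it is a combination of central monomials. By Lemma 4.2, the exponents of such a monomial can be written uniquely as
$$\nu[a;k]=c_k+\ell\,\nu'[a;k],\qquad 0\le c_k<\ell,\quad \nu'[a;k]\ge 0.$$
By Lemma 4.1, the monomial is, up to a scalar, the leading form of
$$\prod_{a,h}\mathsf S[a;h]^{\nu'[a;h]}\prod_kd_k^{\,c_k}.\tag{4.2}$$
Induction on the bidegree shows that the elements (4.2) form a basis of $Z$, compatible with the filtration.

The coefficient of $u^{-\ell k}$ on the right of (3.7) is $\ell d_{\ell k}$ plus a polynomial in the earlier $d_j$. So (3.7) expresses $d_{\ell k}$ as a polynomial of degree at most $N\ell k$ in the $\mathsf S[a;h]$ and the $d_j$ with $\ell\nmid j$. The polynomial algebra on these elements therefore maps onto each piece of the degree filtration of $Z$. The dimensions of the pieces agree, because
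$$\prod_{k\ge1}\frac{1-y^{N\ell k}}{1-y^{Nk}}=\prod_{\ell\nmid k}\frac1{1-y^{Nk}} .$$
Hence the map is an isomorphism. ∎

We write $Z_0$ for the polynomial subalgebra generated by the $\mathsf S[a;h]$. A character of $Z_0$ is a matrix over $\mathbb C[[x^{-1}]]$ with lower unitriangular constant term.

**Corollary 4.4.** *Let $\gcd(N,\ell)=1$ and $\mathcal O_N=\mathcal Y_N/(d(u)-1)$. The center of $\mathcal O_N$ is the algebra of polynomial functions on the set of $\mathsf S(x)\in SL_N(\mathbb C[[x^{-1}]])$ with lower unitriangular constant term.*

*Proof.* As in the discussion after (3.8), there is a unique series $f(u)=1+O(u^{-1})$ with coefficients in $\mathbb C[d_1,d_2,\dots]$ such that $\prod_{j=0}^{N-1}f(q^{-2j}u)=d(u)$. The matrix $f^{-1}S$ solves (1.1) and has quantum determinant $1$. Hence $S\leftrightarrow f\cdot(f^{-1}S)$ gives $\mathcal Y_N\cong\mathcal O_N\otimes\mathbb C[d_1,d_2,\dots]$. The center of $\mathcal O_N$ is therefore $Z/(d(u)-1)$, and Theorem 4.3 applies. ∎

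For $N=2$ the hypothesis always holds. This gives the center of the $q$-Onsager algebra, in its reflection algebra form, at every root of unity of odd order.

## 5 Finite-dimensional representations

We show that each finite-dimensional irreducible module has, after a twist, a polynomial K-operator with a reflection symmetry. The algebras defined by these conditions are finite over their centers, and the remaining main results follow from their structure.

### 5.1 Polynomial K-operators

**Definition 5.1.** For $n\ge0$, the truncation $\mathcal Y_N^{[n]}$ is the quotient of $\mathcal Y_N$ by the relations
$$\bar S(u)=u^{2n}S(u).\tag{5.1}$$

In this quotient $S(u)$ is a polynomial in $u^{-1}$ of degree at most $2n$. Since $\prod_{k=1}^\ell u_k=x$, formula (3.5) gives $\mathsf S(x^{-1})^t=x^{2n}\mathsf S(x)$. We therefore introduce
$$\mathcal X_n=\Bigl\{A(x)=\sum_{r=0}^{2n}A_rx^{-r}\ :\ A_{2n-r}=A_r^t,\ A_0\text{ lower unitriangular}\Bigr\}.$$
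This is an affine space of dimension $N^2n$. Its coordinates are the coefficients of heights $1,\dots,Nn$.

**Proposition 5.2.** *Let $M$ be a finite-dimensional irreducible $\mathcal Y_N$-module. The solutions $X\in\operatorname{End}(M\otimes V)((u^{-1}))$ of*
$$R(u,v)X_1Q(uv)S_2(v)=S_2(v)Q(uv)X_1R(u,v)\tag{5.2}$$
*are the multiples of $S(u)$ by scalar series.*

The proof is in Appendix B. Deducing rationality from such a uniqueness statement is the strategy of Appel and Vlaar [1, 2].

**Proposition 5.3.** *Every finite-dimensional irreducible $\mathcal Y_N$-module becomes, after a twist, a module over some $\mathcal Y_N^{[n]}$.*

*Proof.* Taking coefficients in $v$ turns (5.2) into a linear system over $\mathbb C(u)$. By Proposition 5.2, its solution space over $\mathbb C(u)$ is one-dimensional. After a twist, we may therefore assume that $S(u)$ is rational on $M$.

By Lemma 2.3, $\bar S(u)$ is then rational and solves the same system. Hence $\bar S=\varphi S$ with $\varphi\in\mathbb C(u)$. The $(1,1)$ entry reads $s_{11}(u^{-1})=\varphi(u)s_{11}(u)$, so $\varphi(u)\varphi(u^{-1})=1$.

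By Hilbert's Theorem 90 for the extension $\mathbb C(u)/\mathbb C(u+u^{-1})$, we can write $\varphi(u)=c(u)/c(u^{-1})$. Multiply $c$ by a polynomial in $u+u^{-1}$ so that $cS$ is a Laurent polynomial and $c(u)=u^n+O(u^{n-1})$ at infinity. The entry $c\,s_{11}$ is invariant under $u\mapsto u^{-1}$, so $n\ge0$.

By (2.6), the twist by $f$ multiplies $\bar S(u)$ by $f(u^{-1})$. Thus the twist by $f=u^{-n}c(u)$ produces (5.1). ∎

### 5.2 Structure of the truncations

Compose the $n$-fold coproduct with (2.4) in each factor. In the resulting algebra $U_q(\mathfrak{gl}_N)^{\otimes n}$ we have $\bar T(u)=(-u)^nT(u)$, which implies (5.1). So tensor products of $n$ evaluation modules are $\mathcal Y_N^{[n]}$-modules.

Under (2.4),
$$\mathsf T(x)\mapsto g(x)=G-x^{-1}\bar G,\qquad \bar{\mathsf T}(x^{-1})^t\mapsto g^*(x)=\bar G^t-x^{-1}G^t,$$
where $G=\bigl((t^{(0)}_{ij})^\ell\bigr)$ and $\bar G=\bigl((\bar t^{(0)}_{ij})^\ell\bigr)$. The algebra $U_q(\mathfrak{gl}_N)$ is free of finite rank over the central subalgebra generated by these entries [8]. Hence every pair consisting of a lower triangular $G$ and an upper triangular $\bar G$, with $G_{ii}\bar G_{ii}=1$, occurs in a finite-dimensional irreducible module. On a tensor product of $n$ such modules,
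$$\mathsf S(x)=g_1(x)\cdots g_n(x)\,g_n^*(x)\cdots g_1^*(x).\tag{5.3}$$

**Lemma 5.4.** *The matrices (5.3) are Zariski dense in $\mathcal X_n$.*

*Proof.* We use the classical factorization of matrix polynomials [11]. By induction, it suffices to show that the products $gA'g^*$ with $A'\in\mathcal X_{n-1}$ contain a nonempty open subset of $\mathcal X_n$ in the usual topology.

Start from a diagonal element of $\mathcal X_n$ whose determinant has simple roots. Choose a root of each diagonal entry. For nearby $A$, these deform to roots $b_1,\dots,b_N$ of $\det A$ with $b_ib_j\ne1$. There are independent row vectors $w_j$, close to the coordinate vectors, with $w_jA(b_j)=0$. Define a matrix $W$ by $w_jW=b_jw_j$.

Then $(1-x^{-1}W)^{-1}A$ is a polynomial in $x^{-1}$. By symmetry $A(b_j^{-1})w_j^t=0$, and $1-x^{-1}W$ is invertible at $x=b_j^{-1}$. So this polynomial is divisible on the right by $W^t-x^{-1}$.

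The matrix $W$ is close to an invertible diagonal matrix. Hence $W=\bar GG^{-1}$, with $G$ lower triangular and $\bar G$ upper triangular. Multiplying both on the right by a diagonal matrix, we arrange that $G_{ii}\bar G_{ii}=1$. Then
$$g=(1-x^{-1}W)G,\qquad g^*=G^t(W^t-x^{-1}),$$
so $A'=g^{-1}A(g^*)^{-1}$ is a polynomial in $x^{-1}$ with lower unitriangular constant term. Finally, $g(x^{-1})^t=-xg^*(x)$ implies $A'(x^{-1})^t=x^{2n-2}A'(x)$. Thus $A'\in\mathcal X_{n-1}$. ∎

**Proposition 5.5.** *The algebra $\mathcal Y_N^{[n]}$ is a domain, free of rank $\ell^{N^2n}$ over the central subalgebra $\mathbb C[\mathcal X_n]$. Its center $Z^{[n]}$ is the image of $Z$, and is free of rank $\ell^{Nn}$ over $\mathbb C[\mathcal X_n]$.*

*Proof.* Relation (5.1) says that $s^{(2n-r)}_{ij}=\bar s^{(r)}_{ij}$. By Lemma 2.3, a generator of height $h>Nn$ is therefore a linear combination of $1$ and generators of smaller height. So $\operatorname{gr}\mathcal Y_N^{[n]}$ is a quotient of the quantum polynomial ring $\mathcal P_n$ on the $N^2n$ generators $z[a;h]$ with $h\le Nn$.

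Suppose that this quotient were proper. Since $\mathcal P_n$ is a domain, the elements of degree at most $m$ in $\mathcal Y_N^{[n]}$ would span a space of dimension $O(m^{N^2n-1})$. But Lemma 5.4 shows that the $N^2n$ elements $\mathsf S[a;h]$ with $h\le Nn$ are algebraically independent in $\mathcal Y_N^{[n]}$, a contradiction. Hence $\operatorname{gr}\mathcal Y_N^{[n]}=\mathcal P_n$. Together with Lemma 4.1, this proves the first assertion.

Next, consider a central monomial of $\mathcal P_n$, and put
$$D(b)=\sum_{a,h}\nu[a;h]\,(\delta_{a+h,b}-\delta_{a,b}).$$
For $k\ge Nn$, formula (4.1) becomes $C(b,k)=D(b+k)+D(b)$. Centrality for $k=Nn$ gives $2D(b)\equiv0\pmod\ell$. Therefore $C(b,k)\equiv0$ for all $k$, and the monomial is central in $\mathcal P$.

The first part of the proof of Theorem 4.3 now applies. It shows that the elements $\prod_{k\le Nn}d_k^{\,c_k}$ with $0\le c_k<\ell$ form a basis of $Z^{[n]}$ over $\mathbb C[\mathcal X_n]$. ∎

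### 5.3 Central characters and generic modules

The second main result describes the central characters of finite-dimensional modules.

**Theorem 5.6.** *A character $\mathsf S(x)$ of $Z_0$ is afforded by a finite-dimensional irreducible $\mathcal Y_N$-module if and only if it is a scalar series times the expansion at infinity of a matrix $A\in GL_N(\mathbb C(x))$ with*
$$A(x^{-1})^t\in\mathbb C(x)\cdot A(x).\tag{5.4}$$
*If $\gcd(N,\ell)=1$, then every character of $Z$ that restricts to such an $\mathsf S(x)$ is afforded by a finite-dimensional irreducible module.*

*Proof.* By Proposition 5.3 and (3.8), the Frobenius K-matrix of a finite-dimensional irreducible module is a scalar multiple of an element of some $\mathcal X_n$. This proves necessity.

Conversely, assume (5.4). The normalization by Hilbert's Theorem 90 in the proof of Proposition 5.3 shows that $F(x)\mathsf S(x)\in\mathcal X_n$ for some $n$ and some $F\in1+x^{-1}\mathbb C[[x^{-1}]]$. By Proposition 5.5, the fiber of $\mathcal Y_N^{[n]}$ over this point is a nonzero finite-dimensional algebra. Take one of its irreducible modules and remove $F$ by a twist.

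Now let $\gcd(N,\ell)=1$, and let $(\mathsf S,d)$ be a character of $Z$. The module just constructed has a character $(\mathsf S,d')$. By (3.8), a twist changes $d'$ into $d$ and multiplies $\mathsf S$ by a series $F$ with constant term $1$. By (3.7), $F^N=1$, so $F=1$. ∎

**Example 5.7.** Let $N=2$, and put $\rho_{ij}=\mathsf S_{ij}/\mathsf S_{11}$. A central character of $\mathcal A_q$ or of $\mathcal O_2$ comes from a finite-dimensional module exactly when three conditions hold:

1. the series $\rho_{12}$, $\rho_{21}$ and $\rho_{22}$ are expansions of rational functions;
2. $\rho_{12}(x)=\rho_{21}(x^{-1})$;
3. $\rho_{22}(x)=\rho_{22}(x^{-1})$.

For the last result we use two known facts.

- Let a finitely generated domain over $\mathbb C$ be a finite module of rank $m^2$ over its center. Then its irreducible modules have dimension at most $m$. Each central character in a dense open set is afforded by exactly one irreducible module, and this module has dimension $m$ [6, Part III; 10].
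- Irreducible $U_q(\mathfrak{gl}_N)$-modules have dimension at most $\ell^{N(N-1)/2}$ [8, 9].

**Theorem 5.8.** *Every irreducible $\mathcal Y_N^{[n]}$-module has dimension at most $\ell^{nN(N-1)/2}$. There is a dense open subset $\Omega\subset\operatorname{Spec}Z^{[n]}$ such that each $(\mathsf S,d)\in\Omega$ is afforded by exactly one irreducible module. This module has dimension $\ell^{nN(N-1)/2}$ and is the restriction of a tensor product of $n$ irreducible evaluation modules.*

*Proof.* By Proposition 5.5, $\mathcal Y_N^{[n]}$ has rank $\ell^{nN(N-1)}$ over its center. The first fact above gives everything except the tensor product statement.

The coefficients of $\mathsf S$ and $d$ map to the center of $U_q(\mathfrak{gl}_N)^{\otimes n}$. This defines a morphism from the spectrum of that center to $\operatorname{Spec}Z^{[n]}$. Its composition with the projection to $\mathcal X_n$ is dominant, by Lemma 5.4. Since $Z^{[n]}$ is a domain that is finite over $\mathbb C[\mathcal X_n]$, the morphism itself is dominant. Its image therefore contains a dense open set, and we may take $\Omega$ inside it.

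For a point of $\Omega$, we obtain a tensor product of $n$ irreducible evaluation modules with this central character. By the second fact, it has dimension at most $\ell^{nN(N-1)/2}$. Each of its composition factors has exactly that dimension, so it is irreducible. ∎

For $N=2$, the generic irreducible modules of the $n$-th truncation of $\mathcal A_q$ thus have dimension $\ell^n$.

## 6 Summary and outlook

The central construction of this paper is formula (3.5), which identifies the fused K-operator on $\Gamma/\Gamma'$ with a matrix of central elements. From it we obtained the center of $\mathcal Y_N$, the Frobenius K-matrices of all finite-dimensional irreducible modules, and the generic irreducible modules of every truncation. When $\gcd(N,\ell)=1$, and in particular for the $q$-Onsager algebra, we also obtained all central characters of finite-dimensional irreducible modules. Several questions are left open.

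1. Theorem 5.8 does not describe the open set $\Omega$ explicitly. Nor does it classify the irreducible modules outside $\Omega$.
2. We used the reflection algebra presentation throughout. We make no claim that, at a root of unity, $\mathcal O_2$ coincides with the algebra presented only by the two $q$-Dolan–Grady relations.
3. The assumption that $\ell$ is odd enters Theorem 3.4 and Lemma 4.2. Roots of unity of even order need a separate treatment.
4. For other affine quantum symmetric pairs, one may replace $\Gamma/\Gamma'$ by a Frobenius twist in the second factor of the tensor K-matrix of [2]. We expect an analogue of Theorem 5.6 in that setting.

## Appendix A. Ordering relations and proof of Proposition 2.2

Take $L=L'=T$ in (2.2), divide by $u-v$, and expand in $v/u$. The coefficient of $u^{-r}v^{-s}$ gives
$$\begin{aligned}q^{-\delta_{ij}}t^{(r)}_{ia}t^{(s)}_{jb}-q^{-\delta_{ab}}t^{(s)}_{jb}t^{(r)}_{ia}=(q-q^{-1})\Bigl(&\delta_{i>j}\,t^{(r)}_{ja}t^{(s)}_{ib}+\sum_{c\ge1}t^{(r-c)}_{ja}t^{(s+c)}_{ib}\\&-\delta_{a<b}\,t^{(s)}_{ja}t^{(r)}_{ib}-\sum_{c\ge1}t^{(s+c)}_{ja}t^{(r-c)}_{ib}\Bigr).\end{aligned}\tag{A.1}$$
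Let $h$ and $k$ be the heights of the two generators on the left. Each product on the right has heights $h-p$ and $k+p$ for some $p>0$. If $h\le k$, such a product has a larger sum of squares of heights, and hence a smaller bidegree.

For $h=0$, relation (A.1) reads $k_at_{jb}^{(s)}=q^{\delta_{aj}-\delta_{ab}}t_{jb}^{(s)}k_a$. Put $m_{ia}(u)=t_{ia}(u)k_a^{-1}$. For $1\le h\le k$, relation (A.1) then becomes
$$m[a;h]\,m[b;k]=q^{\delta_{ij}-\delta_{ab}+\delta_{ib}-\delta_{aj}}\,m[b;k]\,m[a;h]+\text{terms of smaller bidegree}.\tag{A.2}$$
The exponent is $\omega(a,h;b,k)$. In matrix form, the relations among the $m[a;h]$ are
$$R(u,v)\,m_1(u)\,D\,m_2(v)=m_2(v)\,D\,m_1(u)\,R(u,v),\qquad D=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}.\tag{A.3}$$

Now consider (1.1), and write
$$Q(uv)=-uv\bigl((R^+)^{t_1}-(uv)^{-1}(R^-)^{t_1}\bigr).$$
The diagonal part of $(R^+)^{t_1}$ is $D$. Its off-diagonal part replaces $s_{ia}s_{jb}$ by $s_{ij}s_{ab}$ with $a<j$, which lowers the degree by $2(j-a)$. The terms from $(R^-)^{t_1}$ lower the degree by at least $2N-2(N-1)=2$.

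So the top-degree part of (1.1) is (A.3), with $S$ in place of $m$. Consequently (A.2) also holds for the $s[a;h]$. Hence $\operatorname{gr}\mathcal Y_N$ is a quotient of $\mathcal P$, and the ordered monomials in the $s[a;h]$ span $\mathcal Y_N$.

In $\mathcal U$ we have $s_{ia}(u)=\sum_ct_{ic}(u)\bar t_{ac}(u^{-1})$. The only nonzero coefficients of $\bar T$ of degree $0$ are the $k_a^{-1}$, and the others have negative degree. Thus the top component of the image of $s[a;h]$ is $m[a;h]$. Ordered monomials in the $m[a;h]$ are linearly independent, by the basis theorem for $\mathcal U$. This proves all assertions of the proposition. ∎

## Appendix B. Proof of Proposition 5.2

The method of taking leading terms in the spectral parameter follows [1, 7].

Let $X$ solve (5.2). Since $S(u)$ is an invertible solution, the operator $Y=S(u)^{-1}X$ commutes with all entries, in the second copy of $V$, of
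$$u^{-1}Q(uv)S_2(v)R(u,v)^{-1}=\bigl((R^+)^{t_1}-(uv)^{-1}(R^-)^{t_1}\bigr)\,S_2(v)\,\bigl(R^+-uv^{-1}R^-\bigr)^{-1}.\tag{B.1}$$
Here we expand in $v^{-1}$.

For $i\in\mathbb Z/N$, put $b_i=s[i;1]$ and $\kappa_i=q^{E_{i+1,i+1}-E_{ii}}$. For $1\le i<N$, the $(i+1,i)$ entry of the constant term of (B.1) is
$$a_i=b_i\otimes\kappa_i+(q-q^{-1})\bigl(q^{-1}E_{i+1,i}-E_{i,i+1}\bigr).$$
The $(1,N)$ entry of the coefficient of $v^{-1}$ is
$$a_N=b_N\otimes\kappa_N+(q-q^{-1})\bigl(q^{-1}u^{-1}E_{1N}-uE_{N1}\bigr).$$
Substitute $u=w^N$ and conjugate by $\operatorname{diag}(w^{-1},\dots,w^{-N})$. For every $i\in\mathbb Z/N$, we obtain
$$a_i=-(q-q^{-1})\,w\,E_{i,i+1}+b_i\otimes\kappa_i+O(w^{-1}).$$

Let $w^p(Y_0+w^{-1}Y_1+\cdots)$ be any series that commutes with all the $a_i$. The matrices $E_{i,i+1}$, $i\in\mathbb Z/N$, generate $\operatorname{End}V$. Hence the leading order gives $Y_0=y\otimes1$ with $y\in\operatorname{End}M$. The next order gives
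$$[y,b_i]\otimes\kappa_i=(q-q^{-1})\,[Y_1,1\otimes E_{i,i+1}].$$
Multiply by $E_{ii}+E_{i+1,i+1}$, which commutes with $E_{i,i+1}$, and take the trace over $V$. This yields $(q+q^{-1})[y,b_i]=0$.

Since $q+q^{-1}\ne0$, the operator $y\otimes1$ commutes with every $a_i$. We can subtract $w^py\otimes1$ and repeat the argument. It follows that $Y=y(u)\otimes1$, with $y(u)\in\operatorname{End}M((u^{-1}))$.

Such an operator commutes with $Q$ and $R$. As it commutes with (B.1), it also commutes with $S(v)$. By Schur's lemma, $y(u)$ is a scalar series. ∎
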